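\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\un}{\mathbf{1}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\ab}{{\operatorname{ab}}}
\newcommand{\hl}{{\operatorname{hl}}}
\newcommand{\num}{{\operatorname{num}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{pr}}

\numberwithin{equation}{section}
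\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}
\title[Structure of the universal Weil cohomology]{Hard Lefschetz and the structure of the universal Weil cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbieri-Viale and Kahn built a universal Weil cohomology with the Lefschetz properties by generators and relations. We show that, over any field, its target is a category of equivariant vector bundles on an affine scheme, and that its abelian version is Tannakian at every point of its centre. The reason is that a Weil cohomology with values in an arbitrary $\Q$-linear tensor category is finite-dimensional as soon as it satisfies Hard Lefschetz. We also prove that Hard Lefschetz implies Weak Lefschetz. No conjecture is assumed.
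\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We prove the following sharpening of the main theorem of \cite{BVK}.

\begin{Thm}\label{T1} Over any field $k$, the universal tight Weil cohomology is a cohomology with coefficients in a commutative ring. More precisely:\\
a) There are a product $G$ of general linear groups over $\Q$ and a commutative $G$-algebra $R$ such that $(\sW^+)^\natural$ is $\otimes$-equivalent to the category of $G$-equivariant finitely generated projective $R$-modules.\\
b) The localisation of $\sW^+_\ab$ at any maximal ideal of its centre is Tannakian. These ideals are in bijection with the traditional tight Weil cohomologies, taken up to isomorphism after extension of the coefficient fields.\\
c) Both statements remain true for the larger universal problem in which Hard Lefschetz is the only extra axiom.
\end{Thm}

The terminology is that of Barbieri-Viale and Kahn, for the class of all smooth projective $k$-varieties. A Weil cohomology has values in a $\Q$-linear $\otimes$-category \cite[Def. 4.2.1]{BVK}. It is \emph{traditional} if this is the category of finite-dimensional vector spaces over a field. It is \emph{tight} if it satisfies four more axioms: Hard Lefschetz, Weak Lefschetz, normalisation of $H^0$ and Albanese invariance of $H^1$ \cite[Def. 8.3.4]{BVK}. The universal tight Weil cohomology has target $\sW^+$, or $\sW^+_\ab$ if only rigid abelian targets are allowed \cite[Th. 8.4.1]{BVK}. The sign $\natural$ denotes the pseudo-abelian hull, and the centre of a $\otimes$-category $\sC$ is $Z(\sC)=\End(\un)$.

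The construction in \cite{BVK} gives no bound on the size of these categories. A localisation of $\sW^+_\ab$ is shown there to be Tannakian when it comes from a traditional cohomology, which supplies the fibre functor \cite[Th. 6.6.3]{BVK}. The whole category is computed under a form of the standard conjecture D \cite[Cor. 8.6.11]{BVK}. Barbieri-Viale calls the assertion that $\sW^+_\ab$ is Tannakian the \emph{standard hypothesis} \cite[Hyp. 3.10]{BV}; see also \cite[Introduction]{BV2}. Theorem \ref{T1} b) proves the part of this hypothesis which is local on the centre. Two related constructions are Sch\"appi's graded-Tannakian category attached to a given traditional cohomology \cite{Sch}, and Ayoub's cohomology in characteristic $p$, whose coefficient ring specialises to those of the classical theories \cite{Ay}. Neither concerns arbitrary tight cohomologies.

\subsection{What Hard Lefschetz implies} Theorem \ref{T1} follows from a statement about a single cohomology.

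\begin{Thm}\label{T2} Let $H$ be a Weil cohomology over a field $k$, with values in any additive $\Q$-linear $\otimes$-category. If $H$ satisfies Hard Lefschetz, then:\\
a) $H$ satisfies Weak Lefschetz and is normalised.\\
b) For every smooth projective $X$ there is an integer $N$, depending only on $X$, such that $\Lambda^NH^i(X)=0$ for all $i$.
\end{Thm}

So two of the four axioms of tightness are redundant. Part a) has content already for traditional cohomologies, where the two Lefschetz theorems are imposed separately, as in \cite{Kl2}. Part b) says that the objects $H^i(X)$ are evenly finite-dimensional in the sense of Kimura and O'Sullivan \cite{Ki}, \cite[\S 9]{AK}.

\subsection{The method} For Betti cohomology, the Hodge--Riemann relations force the ratio of two Lefschetz operators to be real on a common primitive eigenvector. In Section \ref{s3} we obtain a statement of this kind from Hard Lefschetz alone. Given an imaginary quadratic ratio, we produce a product of ample classes on a high power of the variety which kills a tensor power of the eigenvector. This contradicts a lemma of Bloch and Gieseker \cite{BG}.

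A failure of Weak Lefschetz gives such an eigenvector on the deformation to the normal cone (Section \ref{s4}). A nonzero high exterior power of a primitive motive gives another one (\S\ref{s5.1}). The sign change used there is the one by which Doplicher and Roberts kill exterior powers in $C^*$-categories \cite{DR}. Finally, since K\"unneth projectors are not known to be algebraic, we need a way to place $H^n(X)$ inside a primitive motive. We apply a Schur functor which uses up the lower degrees, and then take a linear section in the manner of Godeaux and Serre \cite{Se} (\S\ref{s5.2}).

\subsection{Applications} We show in \S\ref{s7.1} that the standard condition B does not depend on the polarisation, for every tight cohomology. In \cite[Th. 8.6.3 (3)]{BVK} this required an enrichment of a traditional one. We also reduce condition D for the universal tight abelian theory to the traditional case. In \S\ref{s7.2} we prove:

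\begin{Thm}\label{T3} Let $k$ be algebraic over a finite field, and let $H$ satisfy Hard Lefschetz. Then $H$ is tight, its K\"unneth projectors are algebraic, and $\dim H^i(X)$ is the $\ell$-adic Betti number $b_i(X)$.
\end{Thm}

\subsection{What remains open} We do not prove the full standard hypothesis. By Theorem \ref{T1} b), what is left of it is exactly that any two traditional tight cohomologies become isomorphic over a common coefficient field. We do not know whether Hard Lefschetz implies Albanese invariance over fields other than those of Theorem \ref{T3}. Our method gives no finiteness for the universal cohomology without Lefschetz axioms, nor for Chow motives.

\section{Reminders on even objects}

In this section $\sC$ is a rigid pseudo-abelian $\Q$-linear $\otimes$-category. Its centre is arbitrary.

\subsection{Schur functors} We use the Schur functors $S_\lambda$ of \cite[\S 1]{D3} and the following facts from that reference. If $S_\mu V=0$ and $\mu\subset\lambda$, then $S_\lambda V=0$. One has
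\begin{equation}\label{eqschur}
\begin{gathered}
S_\lambda(U\oplus V)\simeq\bigoplus_{\mu\subset\lambda}S_\mu U\otimes S_{\lambda/\mu}V,\\
\Lambda^n(U\otimes V)\simeq\bigoplus_{|\mu|=n}S_\mu U\otimes S_{\mu^t}V.
\end{gathered}
\end{equation}
Here $S_{\lambda/\mu}$ is the sum of the $S_\nu$ with Littlewood--Richardson multiplicities. It equals $S_\nu$ when $\lambda/\mu$ is a translate of the diagram $\nu$. Finally there is the hook rule (see also \cite{BR}):
\begin{equation}\label{eqhook}
\begin{gathered}
\text{if $\Lambda^{p+1}U=0$ and $\Sym^{q+1}V=0$, then $S_\lambda(U\oplus V)=0$}\\
\text{whenever $\lambda$ contains the box in row $p+1$ and column $q+1$.}
\end{gathered}
\end{equation}

Fix $\epsilon=\pm1$. Let $e_n\in\End(V^{\otimes n})$ be the antisymmetrising projector if $\epsilon=1$, and the symmetrising one if $\epsilon=-1$. If $\tau$ is the transposition $(n,n+1)$, then $(n+1)e_{n+1}=(e_n\otimes1)(1-\epsilon n\tau)(e_n\otimes 1)$. The partial trace over the last factor is therefore
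\begin{equation}\label{eqtr}
\operatorname{tr}_{n+1}(e_{n+1})=\frac{\dim V-\epsilon n}{n+1}\,e_n.
\end{equation}

\begin{defn} An object $V$ is \emph{even} if $\Lambda^NV=0$ for some $N$. It is even \emph{of rank $b$} if moreover $\dim V\in Z(\sC)$ is the integer $b\ge0$.
\end{defn}

\begin{lemma}\label{leven} a) Even objects are stable under direct sums, direct summands, tensor products and duals. If $\sC$ is abelian, they are stable under subquotients.\\
b) If $V$ is even, then $\dim V=\sum_{b\ge0} bz_b$ for finitely many orthogonal idempotents $z_b\in Z(\sC)$ with sum $1$.\\
c) If $V$ is even of rank $b$, then $\Lambda^{b+1}V=0$, and $S_\mu V$ is even of rank $\dim S_\mu\Q^b$.\\
d) If $A\in\sC$ and $A^{\otimes N}=0$ for some $N\ge1$, then $A=0$.
\end{lemma}

\begin{proof} a) follows from \eqref{eqschur}, and from the exactness of $\otimes$ in the abelian case. If $\Lambda^NV=0$, then $\dim V$ is a root of the separable polynomial $\binom tN$, which gives b). In c), formula \eqref{eqtr} shows that $\Lambda^{n+1}V=0$ implies $\Lambda^nV=0$ for $n>b$; and $\dim S_\mu V$ is a universal polynomial in $\dim V$. For d), note that $A$ is a retract of $A\otimes A^\vee\otimes A$, and iterate.
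\end{proof}

\subsection{Equivariant modules} The next description is due in substance to O'Sullivan \cite{OS}. We include the proof because we need it for an arbitrary centre.

\begin{prop}\label{pos} Suppose that $\sC$ is essentially small and that all its objects are even. Then $\sC$ is $\otimes$-equivalent to the category of $G$-equivariant finitely generated projective $R$-modules, for some product $G$ of general linear groups over $\Q$ and some commutative $G$-algebra $R$.
\end{prop}

\begin{proof} By Lemma \ref{leven} b), any object acquires a rank after we add suitable summands of copies of $\un$. So there is a family of even objects $V_j$, of ranks $b_j$, such that every object is a summand of some $V_j$.

By the two fundamental theorems of invariant theory, $\Rep(GL_b)$ is the universal rigid pseudo-abelian $\Q$-linear $\otimes$-category on an object $V$ with $\dim V=b$ and $\Lambda^{b+1}V=0$. Put $G=\prod GL_{b_j}$. Lemma \ref{leven} c) then gives a $\otimes$-functor $\Phi:\Rep(G)\to\sC$ sending the standard representations to the $V_j$.

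Since $\Rep(G)$ is semi-simple, the functor $U\mapsto\sC(\Phi U,\un)$ is represented by a $G$-module $R$, possibly of infinite dimension. The tensor product of morphisms makes $R$ a commutative $G$-algebra. Duality gives bijections
\[\sC(\Phi U,\Phi U')=\Hom_G(U\otimes U'^\vee,R)=\Hom_{G,R}(U\otimes R,U'\otimes R),\]
compatible with composition and tensor products. Every object of $\sC$ is a summand of some $\Phi U$. Every equivariant finitely generated projective $R$-module is a quotient of some $U\otimes R$, hence a summand of it because $G$ is linearly reductive. The equivalence follows by taking pseudo-abelian hulls.
\end{proof}

\section{Eigenclasses}\label{s3}

\subsection{Conventions} Varieties are smooth, projective and equidimensional over $k$, unless stated otherwise. Cycles have rational coefficients. An \emph{ample class} is a positive rational multiple of the class of an ample line bundle. Over finite fields, Bertini's theorem is used in Poonen's form \cite[Th. 1.1 and 1.2]{Po}.

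\begin{defn} A Weil cohomology $H$ satisfies \emph{Hard Lefschetz} if $\omega^r:H^{d-r}(X)\to H^{d+r}(X)(r)$ is invertible for every $X$ of dimension $d$, every ample class $\omega$ and every $r\ge0$.
\end{defn}

\begin{rk} This is equivalent to the Strong Lefschetz property of \cite[Def. 8.3.1]{BVK}, which is stated for smooth connected hyperplane sections with the same field of constants as $X$. For $X$ connected and $d\ge2$, a multiple of $\omega$ is the class of such a section. The case of a curve $X$ follows from that of $X\times\P^1$ with $r=2$.
\end{rk}

\emph{In Sections \ref{s3} to \ref{s5}, $H$ satisfies Hard Lefschetz.} We may assume that its target $\sC$ is rigid and pseudo-abelian. Then $H^*$ is a $\otimes$-functor from Chow motives to graded objects of $\sC$, with the Koszul rule \cite[Prop. 4.4.1 and 4.5.4]{BVK}. The usual formulas of intersection theory are identities of correspondences, by Manin's identity principle, so they hold for $H$. We omit Tate twists: they are determined by the degrees and introduce no signs.

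A \emph{class} of degree $j$ on $X$, with \emph{source} $A\in\sC$, is a morphism $x:A\to H^j(X)$. It is \emph{split} if it has a left inverse. Classes can be pulled back, pushed forward and multiplied by cycles. For a number field $K$, a \emph{$K$-class} is the same thing in the category obtained by tensoring the Hom groups of $\sC$ with $K$. An object which vanishes in that category vanishes in $\sC$.

\subsection{Products of ample classes} The first lemma is the argument of Bloch and Gieseker \cite{BG}, applied to a sum of line bundles.

\begin{lemma}\label{lbg} Let $\omega_1,\dots,\omega_r$ be ample classes on a variety $X$ of dimension $d$, and let $x$ be a $K$-class of degree $d-r$. If $\omega_1\cdots\omega_rx=0$, then $x=0$.
\end{lemma}

\begin{proof} We may assume that the $\omega_j$ are classes of line bundles. Let $p:P\to X$ be the bundle of rank one quotients of their direct sum. The class $h$ of $\sO(1)$ is ample, and
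\[0=\prod_j(h-\omega_j)=hQ+(-1)^r\omega_1\cdots\omega_r,\]
where $Q$ is monic of degree $r-1$ in $h$. So $h$ kills $Qp^*x$, which has degree $d+r-2=\dim P-1$. Hard Lefschetz gives $Qp^*x=0$, whence $x=p_*(Qp^*x)=0$.
\end{proof}

\begin{prop}\label{pamp} Let $K$ be an imaginary quadratic field, $\omega,\omega'$ two ample classes on a variety $X$ of dimension $d$, and $1\le r\le d$. Let $x,y$ be $K$-classes with source $A$, of degrees $d-r$ and $d+r$. Suppose that $x$ is split and that
\[\omega^{r-j}\omega'^jx=v_jy\quad(0\le j\le r),\qquad \omega y=\omega'y=0,\]
with $v_j\in K$, $v_0\ne0$ and $v_1/v_0\notin\Q$. Then $A=0$.
\end{prop}

\begin{proof} Embed $K$ in $\C$, so that $\lambda=v_1/v_0$ is not real. Say that a finite family in $\C$ \emph{surrounds $0$} if it lies in no closed half-plane bounded by a line through $0$. This is an open condition. The arguments of the powers of $\lambda$ advance by a fixed nonzero angle smaller than $\pi$ in absolute value. So we can fix $N$ such that $1,\lambda,\dots,\lambda^{N-1}$ surround $0$.

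On $X^N$, let $\omega_i,\omega_i'$ be the pull-backs of $\omega,\omega'$ from the $i$-th factor, and let $\Omega=\sum\omega_i$. For $t\in\Q$ put
\[\Pi_t=\prod_{i=1}^N(\omega_i+t\Omega)^{r-1}\prod_{j=1}^{N-1}(\omega_j+\omega'_{j+1}+t\Omega).\]
For $t>0$ this is a product of $rN-1$ ample classes.

Monomials of degree $>r$ in $\omega,\omega'$ kill $x$. Hence a monomial of degree $rN$ in the $\omega_i,\omega'_i$ kills $x^{\otimes N}$ unless it has the form $\prod_i\omega_i^{r-j_i}\omega_i'^{j_i}$. In that case it sends $x^{\otimes N}$ to $(\prod_iv_{j_i})y^{\otimes N}$. Expanding by this rule defines polynomials $m_i\in K[t]$ with
\[\omega_i\Pi_t\,x^{\otimes N}=m_i(t)\,y^{\otimes N}\qquad(1\le i\le N).\]
At $t=0$ a single monomial contributes: in the factor $\omega_j+\omega'_{j+1}$ one must take $\omega_j$ if $j<i$, and $\omega'_{j+1}$ if $j\ge i$. Thus
\[m_i(0)=v_0^iv_1^{N-i}=v_0^N\lambda^{N-i}.\]

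Fix a rational $t>0$ so small that the $m_i(t)$ still surround $0$. They generate $\C$ as a convex cone, so $-\sum m_i(t)$ is a nonnegative combination of them. This gives a relation $\sum c_im_i(t)=0$ with all $c_i>0$. As $m_i(t)\in K$, the relation amounts to two linear equations in the $c_i$ with rational coefficients. We may therefore take the $c_i$ rational and positive.

Now $(\sum c_i\omega_i)\Pi_t$ is a product of $rN$ ample classes. It kills $x^{\otimes N}$, which has degree $dN-rN$. So $x^{\otimes N}=0$ by Lemma \ref{lbg}. Since $x$ is split, $A^{\otimes N}=0$, and Lemma \ref{leven} d) concludes.
\end{proof}

\subsection{Cycles of higher codimension}

\begin{prop}\label{pcyc} Let $K$ be an imaginary quadratic field, $L$ an ample class on a variety $X$ of dimension $d$, and $u\in CH^r(X)$ with $1\le r\le d$. Let $x$ be a split $K$-class of degree $d-r$ with source $A$. Suppose that
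\[L^{r+1}x=0,\qquad ux=\lambda L^rx\]
with $\lambda\in K-\Q$. Then $A=0$.
\end{prop}

\begin{proof} We may assume that $L$ is the class of a line bundle $\sO_X(1)$. The Chern character is an isomorphism after tensoring with $\Q$ \cite[Ex. 15.2.16]{Fu}. So $cu=\ch E_1-\ch E_2$ for an integer $c>0$ and two vector bundles $E_1,E_2$. Choose a surjection $\sO_X(-a)^\rho\to E_2$ with $\rho\ge2$, and let $E_3$ be its kernel. For large $b$, the bundle $E=(E_1\oplus E_3)(b)$ is ample, of rank $\rho$, and
\[\ch E=\rho e^{(b-a)L}+cue^{bL}.\]

Let $p:P\to X$ be the bundle of rank one quotients of $E$, let $h$ be the ample class of $\sO_P(1)$, and put $\sigma_j=p_*h^{\rho-1+j}$. The Chern classes of $E$ are polynomials in $L$ and $u$. From the identity $\sum_j\sigma_j=\exp\sum_{j\ge1}(j-1)!\ch_jE$ we get
\[\sigma_{r-1}=\alpha L^{r-1},\qquad \sigma_r=\beta L^r+(r-1)!\,cu\]
with $\alpha,\beta\in\Q$. Moreover $\alpha\deg L^d=\deg(h^{\rho+r-2}L^{d-r+1})>0$, so $\alpha\ne0$.

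Pull $x$ back to $P$, where it remains split. Its degree is $\dim P-s$, with $s=r+\rho-1$. Put $y=h^{\rho-1}L^rx$. A homogeneous polynomial $Q$ in $h$ and $L$ can be written in $CH^*(P)$ as $\sum_{j<\rho}h^jQ_j$, where the $Q_j$ are polynomials in $L$ and $u$, and $Q_{\rho-1}=p_*Q$. By hypothesis, monomials in $L$ and $u$ of codimension $>r$ kill $x$. Therefore $Qx=0$ if $\deg Q>s$; in particular $hy=Ly=0$. If $\deg Q=s$, then $Qx=h^{\rho-1}(p_*Q)x$ is a $K$-multiple of $y$. For instance
\[h^sx=v_0y,\qquad h^{s-1}Lx=\alpha y,\qquad v_0=\beta+(r-1)!\,c\lambda\notin\Q.\]
Proposition \ref{pamp} applies to $\omega=h$ and $\omega'=h+L$, because $v_1/v_0=1+\alpha/v_0$ is not rational.
\end{proof}

\section{Weak Lefschetz}\label{s4}

\subsection{Ample divisors}

\begin{prop}\label{pdiv} Let $\iota:Y\to X$ be a smooth ample divisor, with $\dim X=n\ge2$. Then $\iota^*:H^{n-2}(X)\to H^{n-2}(Y)$ is invertible.
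\end{prop}

\begin{proof} Let $L=[Y]$. Since $\iota_*\iota^*=L$, the morphism $(L^2)^{-1}L\iota_*$ is a left inverse of $\iota^*$. Its kernel is a direct summand $a:A\to H^{n-2}(Y)$, and $L\iota_*a=0$. We must show that $A=0$.

Let $\tilde X$ be the blow-up of $X\times\P^1$ along $Y\times\{0\}$. Let $j:E\to\tilde X$ be the exceptional divisor and $p:E\to Y$ its projection. Write $L$ also for the pull-back of $L$ to $\tilde X$, and $F$ for the class of a fibre over $\P^1$. Let $b$ be the pull-back of $\iota_*a$ to $\tilde X$, and let $c=j_*p^*a$. These classes have degree $n=\dim\tilde X-1$, and
\begin{equation}\label{eqrel}
Lb=0,\qquad Fc=0,\qquad Eb=Lc,\qquad (L-E)c=Fb.
\end{equation}
The first two relations are clear. The third follows from $\iota^*\iota_*a=La$. The fourth is the key formula \cite[Prop. 6.7 (a)]{Fu}: the push-forward of $a$ from $Y\times\{0\}$ pulls back to $Fb$, and the excess line bundle has class $(L-E)|_E$.

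Over $K=\Q(\sqrt{-1})$ put
\[x=b+\sqrt{-1}\,c,\qquad y=Fb+\sqrt{-1}\,Lc.\]
The class $x$ is split, as $p_*j^*x=-\sqrt{-1}\,a$. From \eqref{eqrel} we get
\[(L+F)x=y,\qquad (L-E)x=\sqrt{-1}\,y.\]
We also have $L^2c=ELb=0$, $ELc=L^2c-FLb=0$ and $F^2=EF=0$. Hence $Ly=Fy=Ey=0$.

The class $F-E$ is that of the strict transform $S\simeq X$ of $X\times\{0\}$, and it restricts to $-L$ on $S$. So $L+F-E$ has degree $0$ on curves in $S$, and nonnegative degree on all other curves. It is thus nef, as are $L$ and $F$. Since $L+F-tE$ is ample for small rational $t>0$, the class
\[\omega=3L+2F-E=(L+F-tE)+(1-t)(L+F-E)+(1+t)L+tF\]
is ample, and so is $\omega'=\omega+L+F$. Finally
\[\omega x=(2+\sqrt{-1})y,\qquad\omega'x=(3+\sqrt{-1})y.\]
Proposition \ref{pamp}, with $r=1$, gives $A=0$.
\end{proof}

\subsection{Complete intersections} In the next statement the intermediate intersections may be singular. This will be needed in \S\ref{s5.2}.

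\begin{thm}\label{twl} Let $X$ have dimension $n$, and let $s_1,\dots,s_r$ $(r\ge1)$ be sections of positive powers of an ample line bundle $L$. Suppose that their common zero scheme $\iota:Z\to X$ is smooth of pure dimension $m=n-r$. Then $\iota^*:H^l(X)\to H^l(Z)$ has a left inverse for $l\le m$, and is invertible for $l<m$.
\end{thm}

\begin{proof} The operator $\iota_*\iota^*$ is a positive multiple of $L^r$, so Hard Lefschetz gives the left inverse.

For $l=m-1\ge0$ we use the Cayley trick. View $(s_j)$ as a section of an ample bundle $E$ of rank $r$. It defines a section of $\sO(1)$ on the bundle $p:P\to X$ of rank one quotients of $E$. The zero scheme $D$ of this section is an ample divisor, with local equation $\sum t_js_j=0$. It is smooth because the $ds_j$ are independent along $Z$. Let $q:P_Z\to Z$ be the restriction of $p$, and $j:P_Z\to D$ the inclusion. The normal bundle of $j$ is the kernel of $p^*E\to\sO(1)$ on $P_Z$. Its top Chern class has degree $(-1)^{r-1}$ on the fibres of $q$, so
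\[q_*j^*j_*q^*=(-1)^{r-1}.\]
The morphism $j_*q^*$ sends $H^l(Z)$ to the cohomology of $D$ in degree $l+2r-2=\dim P-2$. By Proposition \ref{pdiv} it is the restriction to $D$ of a class $w$ on $P$. Then $(-1)^{r-1}=q_*(w|_{P_Z})=\iota^*p_*w$ on $H^l(Z)$. So $\iota^*$ also has a right inverse.

For $0\le l<m-1$, cut $Z$ by further hypersurfaces down to a smooth $Z'$ of dimension $l+1$. The composite $H^l(X)\to H^l(Z)\to H^l(Z')$ is invertible, and its second arrow has a left inverse. Hence both arrows are invertible.
\end{proof}

\subsection{Normalisation} The following lemma does not use Hard Lefschetz.

\begin{lemma}\label{lnorm} Let $X$ be connected, with field of constants $k'$. There is a geometrically connected $X'$ such that $H^i(X)$ is a summand of $H^i(X')\otimes H^0(\Spec k')$ for all $i$. Moreover $H^0(\Spec k')\to H^0(X)$ is invertible; that is, $H$ is normalised.
\end{lemma}

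\begin{proof} The extension $k'/k$ is separable. Let $X'$ be the Weil restriction of $X$ from $k'$ to $k$. It is geometrically connected, and there is a surjective $k'$-morphism $f:X'\times_k\Spec k'\to X$. If $\omega$ is an ample class on the source of $f$ and $c$ is the relative dimension, then $f_*\omega^cf^*$ is a positive scalar. So $f^*$ has a left inverse. The composite of $f^*$ with $H^0(\Spec k')\to H^0(X)$ is invertible, because $H^0(X')=\un$. This gives the last claim.
\end{proof}

Theorem \ref{twl} and Lemma \ref{lnorm} prove Theorem \ref{T2} a).

\section{Finite-dimensionality}\label{s5}

\subsection{Primitive motives}\label{s5.1}

\begin{prop}\label{pprim} Let $Y$ be geometrically connected of dimension $m\ge1$, and let $\pi\in CH^m(Y\times Y)$ be an idempotent correspondence equal to its transpose. Suppose that $\pi H^j(Y)=0$ for $j\ne m$, and that some ample class kills $M=\pi H^m(Y)$. Then $M$ is even.
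\end{prop}

\begin{proof} Let $P$ be the Chow motive $(Y,\pi)$, let $\chi\in\Q$ be its dimension, and put $\epsilon=(-1)^m$. Fix an integer $n\ge1$ with $n>\epsilon\chi$. Let $e_n\in\End(P^{\otimes n})$ be the projector of \eqref{eqtr}. By the Koszul rule, its image in cohomology is $A=\Lambda^nM$. We show that $A=0$.

\emph{Step 1: two embeddings with opposite signs.} Write $\L$ for the Lefschetz motive. The cycle $\pi$ defines $f:\L^m\to P\otimes P$, and the transposed correspondence ${}^tf:P\otimes P\to\L^m$ is the intersection pairing. These morphisms are symmetric, and they are the unit and counit of Poincar\'e duality for $P$.

On $T=(\P^1)^{2m}$, let $h_j$ be the pull-back of a point from the $j$-th factor, and put $\alpha=\prod_{j=1}^m(h_{2j-1}-h_{2j})$. Then $(\sum h_j)\alpha=0$ and $\deg\alpha^2=(-2)^m$. The varieties $X_1=Y^n\times T$ and $X_2=Y^{n+2}$ both have dimension $r=m(n+2)$. Define $g_i:P^{\otimes n}\otimes\L^m\to h(X_i)$ by
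\[g_1=e_n\otimes\alpha,\qquad g_2=(e_{n+1}\otimes1_P)\circ(1\otimes f).\]
The projectors $e_n$ and $e_{n+1}$ equal their transposes. Hence ${}^tg_2\circ g_2$ is the partial trace of $e_{n+1}$, and \eqref{eqtr} gives
\[{}^tg_i\circ g_i=c_ie_n,\qquad c_1=(-2)^m,\qquad c_2=\frac{\chi-\epsilon n}{n+1}.\]
By the choice of $n$ we have $c_1c_2=2^m(\epsilon\chi-n)/(n+1)<0$. In particular $g_i$ induces a split class $x_i:A\to H^r(X_i)$. Summing the given ample classes on the factors of $X_i$, we obtain an ample class $L_i$ with $L_ix_i=0$. Put $d_i=\deg L_i^r>0$.

\emph{Step 2: an eigenclass.} Let $X=X_1\times X_2$, with the ample class $L=L_1+L_2$ and the classes $z_i=\pr_i^*x_i$. Consider the cycle
\[u=g_2\circ{}^tg_1\in CH^r(X).\]
As a correspondence it sends $x_1$ to $c_1x_2$, and its transpose sends $x_2$ to $c_2x_1$. It factors through $P^{\otimes n}\otimes\L^m$, whose cohomology is concentrated in degree $r$. So its cycle class lies in the K\"unneth component $H^r(X_1)\otimes H^r(X_2)$.

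It follows that $uz_1$ lands in $H^{2r}(X_1)\otimes H^r(X_2)$. So does $L^rz_2=L_1^rz_2$. As $X_1$ is geometrically connected, $\pr_{2*}$ identifies this component with $H^r(X_2)$. It sends the two classes to $c_1x_2$ and $d_1x_2$. Using also the symmetric argument, we get
\[uz_1=\frac{c_1}{d_1}L^rz_2,\qquad uz_2=\frac{c_2}{d_2}L^rz_1,\qquad L^{r+1}z_1=L^{r+1}z_2=0.\]
Let $\lambda$ be a square root of the negative rational number $c_1c_2/d_1d_2$, and put
\[x=z_1+\frac{c_1}{d_1\lambda}z_2.\]
This is a $\Q(\lambda)$-class of degree $r=\dim X-r$. It is split, because its component in $H^r(X_1)\otimes H^0(X_2)$ is $x_1$. It satisfies $ux=\lambda L^rx$ and $L^{r+1}x=0$. Proposition \ref{pcyc} gives $A=0$.
\end{proof}

\subsection{Removing the lower degrees}\label{s5.2}

\begin{lemma}\label{lsea} Let $X$ be geometrically connected and $n\ge1$. Suppose that $H^j(X)$ is even of rank $b_j$ for each $j<n$. Then there are integers $N\ge2$, $m\ge1$ and a central idempotent $\pi\in\Q[\mathfrak S_N]$ such that:\\
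a) $\pi H^j(X^N)=0$ for $j<m$;\\
b) $\pi H^m(X^N)$ has a summand $B\otimes H^n(X)$, with $B$ even of rank $1$.
\end{lemma}

\begin{proof} For $0\le j<n$, let $p_j$ be the sum of the $b_i$ with $i\le j$ even, and $q_j$ the sum of those with $i\le j$ odd. Let $\lambda$ be the rectangle with $p=p_{n-1}+1$ rows and $q=q_{n-1}+1$ columns. Put $N=pq$, which is at least $2$ since $b_0=1$, and let $\pi$ be the central idempotent attached to $\lambda$. Let $R_j\subset\lambda$ be the rectangle formed by the boxes in rows $>p_j$ and columns $>q_j$. Note that $R_{n-1}$ is a single box. Set
\[m=\sum_{j=0}^{n-1}|R_j|.\]

Let $V_j$ be the graded object given by $H^j(X)$ in degree $j$. Then $\pi H^*(X^N)$ is a sum of a positive number of copies of $S_\lambda(\bigoplus V_j)$. By \eqref{eqschur}, the latter is the direct sum of the objects
\begin{equation}\label{eqchain}
\bigotimes_{j\ge0}S_{\lambda^j/\lambda^{j-1}}V_j,
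\end{equation}
over the chains $\emptyset=\lambda^{-1}\subset\lambda^0\subset\lambda^1\subset\cdots$ which are eventually equal to $\lambda$. The term \eqref{eqchain} is concentrated in degree
\[\sum_{j\ge0}j(|\lambda^j|-|\lambda^{j-1}|)=\sum_{j\ge0}(N-|\lambda^j|).\]

Suppose that this term is nonzero, and let $j<n$. The product of its factors of index $\le j$ is a summand of $S_{\lambda^j}(V_0\oplus\dots\oplus V_j)$. By Lemma \ref{leven} c), the Koszul rule and \eqref{eqhook}, the diagram $\lambda^j$ does not contain the upper left box of $R_j$. It is then disjoint from $R_j$, so $N-|\lambda^j|\ge|R_j|$. The degree is therefore at least $m$, which proves a).

Now take $\lambda^j=\lambda-R_j$ for $j<n$ and $\lambda^j=\lambda$ for $j\ge n$. This term has degree $m$, and its factor of index $n$ is $V_n$. For $j<n$ the diagram $\lambda^j/\lambda^{j-1}$ is a rectangle, with $b_j$ rows if $j$ is even and with $b_j$ columns if $j$ is odd. The Koszul rule transposes the diagram in the odd case. So in both cases the factor of index $j$ is $S_\mu H^j(X)$, for a rectangle $\mu$ with $b_j$ rows. It is even of rank $1$ by Lemma \ref{leven} c). This proves b).
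\end{proof}

\begin{lemma}\label{lgs} In the situation of Lemma \ref{lsea}, there is a variety $Y$ of dimension $m$ with an action of $\mathfrak S_N$, such that $(Y,\pi)$ satisfies the hypotheses of Proposition \ref{pprim} and $\pi H^m(X^N)$ is a summand of $\pi H^m(Y)$.
\end{lemma}

\begin{proof} Let $\Gamma=\mathfrak S_N$ act diagonally on $P=X^N\times\P(k[\Gamma]^{m+1})$. It acts trivially on the motive of the projective space. Hence $\pi H^j(P)=0$ for $j<m$, and $\pi H^m(P)=\pi H^m(X^N)$.

An element $g\ne1$ is not a scalar on $k[\Gamma]$, so its fixed locus in $P$ has codimension $>m$. Embed the quotient $P/\Gamma$ in a projective space, and let $\Sigma\subset P/\Gamma$ be the image of these fixed loci. The complement $U$ of $\Sigma$ is smooth, and $P\to P/\Gamma$ is \'etale over $U$. By Bertini's theorem we can choose $\dim P-m$ hypersurfaces in succession, each transversal in $U$ to the intersection of the previous ones, and containing no irreducible component of their intersection with $\Sigma$. The final intersection with $P/\Gamma$ misses $\Sigma$ and is smooth of dimension $m$.

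Its inverse image $Y\subset P$ is smooth and $\Gamma$-stable. It is cut out by $\dim P-m$ sections of powers of a $\Gamma$-invariant ample line bundle $L$. As $m\ge1$, it is geometrically connected \cite[Exp. XIII, \S2]{SGA2}. By Theorem \ref{twl}, $\pi H^j(Y)=0$ for $j<m$, and $\pi H^m(P)$ is a summand of $\pi H^m(Y)$.

The element $\pi$ is invariant under $g\mapsto g^{-1}$, so the correspondence it defines equals its transpose. Poincar\'e duality then gives $\pi H^j(Y)=0$ for $j>m$. Finally $L$ commutes with $\pi$, so it maps $\pi H^m(Y)$ to $\pi H^{m+2}(Y)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2} b)}\label{s5.3} Let $X$ be geometrically connected. We show by induction on $n$ that $H^n(X)$ is even, starting from $H^0(X)=\un$. By Lemma \ref{leven} b), $\sC$ is a finite product of $\otimes$-categories in each of which all the $H^j(X)$ with $j<n$ have a rank. We may work in one factor. Lemmas \ref{lsea} and \ref{lgs} and Proposition \ref{pprim} then show that $B\otimes H^n(X)$ is even. As $\dim B=1$, the object $\un$ is a summand of $B^\vee\otimes B$. So $H^n(X)$ is a summand of the even object $B^\vee\otimes B\otimes H^n(X)$.

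The general case follows from Lemma \ref{lnorm}, since the Artin motive of $\Spec k'$ is even.

To see that the exponent depends only on $X$, start from the universal Weil cohomology of \cite[Th. 5.2.1]{BVK} and invert the Hard Lefschetz morphisms, as in \cite[Prop. 3.5.3]{BVK}. This gives a cohomology $W^\hl$, with rigid target $\sW^\hl$, which is universal among those satisfying Hard Lefschetz. An exponent which works for $W^\hl$ works for every $H$. \qed

\section{The main theorem}

Let $\sW^\hl_\ab$ be the universal rigid abelian $\otimes$-category on $\sW^\hl$, as in \cite[Cor. 5.2.2]{BVK}. We let $\bullet$ stand for $+$ or $\hl$, so that Theorem \ref{T1} c) is proved together with a) and b).

\subsection{The additive case}

\begin{lemma}\label{lall} All objects of $(\sW^\bullet)^\natural$ and of $\sW^\bullet_\ab$ are even.
\end{lemma}

\begin{proof} By Lemma \ref{leven} a), the objects of $\sW^\bullet$ which are even in $(\sW^\bullet)^\natural$ form a strictly full rigid additive $\otimes$-subcategory. By Theorem \ref{T2} b), it contains all the cohomology objects, including the Lefschetz object. By universality, the identity functor of $\sW^\bullet$ factors through this subcategory up to isomorphism. So it is the whole category, and we conclude by taking summands. The same argument applies to $\sW^\bullet_\ab$, in which even objects are also stable under subquotients.
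\end{proof}

Theorem \ref{T1} a) now follows from Proposition \ref{pos}. Forgetting the action of $G$ is a faithful $\otimes$-functor. Thus the universal cohomology is an enrichment of a Weil cohomology with values in finitely generated projective $R$-modules. Any homomorphism from $R$ to a field yields a traditional Weil cohomology satisfying the same axioms.

\subsection{The abelian case} Put $\sA=\sW^\bullet_\ab$. The centre of a rigid abelian $\otimes$-category is absolutely flat, and its ideals correspond to the Serre $\otimes$-ideals \cite[Lemma 2.3.1 d)]{BVK}. For a maximal ideal $\mathfrak m$ of $Z(\sA)$, let $\sA_{\mathfrak m}$ be the corresponding localisation. It is a nonzero rigid abelian $\otimes$-category with no proper nonzero Serre $\otimes$-ideal, so its centre is a field. All its objects are even by Lemma \ref{lall}. By Deligne's criterion \cite[Th. 7.1]{D2}, a rigid abelian $\otimes$-category whose centre is a field of characteristic $0$ and whose objects are even is Tannakian. So $\sA_{\mathfrak m}$ is Tannakian.

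A traditional Weil cohomology satisfying the axioms in question is classified by an exact $\otimes$-functor from $\sA$ to vector spaces over a field $K$. The kernel $\mathfrak m$ of $Z(\sA)\to K$ is prime, hence maximal, and the functor is a fibre functor on $\sA_{\mathfrak m}$. The ideal $\mathfrak m$ does not change when $K$ is extended. Every $\mathfrak m$ occurs, since $\sA_{\mathfrak m}$ has a fibre functor. Finally, two fibre functors on $\sA_{\mathfrak m}$ become isomorphic over a common extension of their coefficient fields \cite[1.12 and 1.13]{D2}. This completes the proof of Theorem \ref{T1}. \qed

\section{Consequences}

\subsection{The standard conditions}\label{s7.1}

\begin{cor} a) For a morphism $f$ of $\sW^+$, the following are equivalent: (i) $f$ vanishes in every traditional tight Weil cohomology; (ii) some tensor power of $f$ is zero; (iii) $f$ vanishes in $\sW^+_\ab$.\\
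b) Suppose that homological and numerical equivalence agree for every traditional tight Weil cohomology. Then they agree for every abelian-valued tight one, and $\sW_\ab^+$ is equivalent to the category $\sM_\num$ of numerical motives.
\end{cor}

\begin{proof} a) View $f$ as a map between summands of free $R$-modules of finite rank. Under (i), its matrix entries lie in every prime ideal of $R$. They generate a nilpotent ideal, which gives (ii). The implication (ii) $\Rightarrow$ (iii) is \cite[Lemma 2.3.1 c)]{BVK}, and (iii) $\Rightarrow$ (i) holds by universality.

b) By a), numerically trivial cycles vanish in $\sW_\ab^+$. Now apply \cite[Cor. 8.6.11]{BVK}.
\end{proof}

Recall that condition $B(X,L)$ asks for the operator $\Lambda$ attached to a polarisation $L$ of $X$ to be algebraic.

\begin{cor} For any tight Weil cohomology, $B(X,L)$ does not depend on $L$.
\end{cor}

\begin{proof} Kleiman's argument \cite[\S2]{Kl} is now available. Assume $B(X,L)$, let $n=\dim X$, and let $L'$ be another polarisation. The K\"unneth projectors of $X$ are algebraic \cite[Th. 8.6.3 (1)]{BVK}. For $i\le n$, the automorphism $w=\Lambda^{n-i}L'^{n-i}$ of $H^i(X)$ is algebraic, so the traces of $1,w,w^2,\dots$ are rational numbers. By Theorem \ref{T2} and Proposition \ref{pos}, we may view $H^i(X)$ as a finitely generated projective module over a $\Q$-algebra. The Cayley--Hamilton theorem shows that $w$ is killed by a monic polynomial with rational coefficients. So $w^{-1}\in\Q[w]$, and the inverse $w^{-1}\Lambda^{n-i}$ of $L'^{n-i}$ is algebraic. The operator $\Lambda'$ is a sum of composites of these inverses, powers of $L'$ and K\"unneth projectors. Hence it is algebraic.
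\end{proof}

\subsection{Finite fields}\label{s7.2} We use the theorem of Katz and Messing \cite[Th. 1]{KM}. It implies that, for a traditional Weil cohomology over $\bar\F_p$ satisfying Weak Lefschetz (with injectivity in the middle degree of the hyperplane section), Frobenius has the same characteristic polynomial on each $H^i$ as in $\ell$-adic cohomology.

\begin{proof}[Proof of Theorem \ref{T3}] Descend $X$ to a finite subfield of $k$. Let $\phi$ be a power of the resulting Frobenius endomorphism which preserves each geometric component of $X$. Let $P_i$ be the characteristic polynomial of $\phi$ on $\ell$-adic $H^i$. The $P_i$ lie in $\Z[t]$ and are pairwise coprime \cite{D1}.

Suppose first that $H$ is traditional, with algebraically closed coefficient field $K$. It extends to varieties over $\bar k$ as follows. The $K$-algebras $H^0(\Spec k')$, for $k'\subset\bar k$ finite over $k$, are nonzero and \'etale. Choose compatible homomorphisms from them to $K$. To a variety with model $X'$ over $k'$, attach $H^*(X')\otimes_{H^0(\Spec k')}K$. This is a $\otimes$-functor on Chow motives, since motives over $k'$ are modules over the motive of $\Spec k'$. It is a Weil cohomology by Lemma \ref{lnorm}, and it satisfies Weak Lefschetz by Theorem \ref{twl}. So $\phi$ has characteristic polynomial $P_i$ on $H^i(X)$.

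In general it suffices to treat $H=W^\hl$. By Theorem \ref{T1} c), we may view $H^i(X)$ as a finitely generated projective $R$-module. The first case applies to each of its geometric fibres. Hence it has constant rank $b_i(X)$. Moreover $P_i(\phi)$ vanishes on every fibre, so it is nilpotent on $H^i(X)$. By the Chinese remainder theorem, the K\"unneth projectors are polynomials in $\phi$ with rational coefficients.

By Theorem \ref{T2} a), only Albanese invariance remains. If $T_X$ is the Albanese torsor of $X$, the morphism $H^1(T_X)\to H^1(X)$ has a left inverse \cite[Prop. 7.3.5]{BVK}. Both sides are projective of rank $b_1(X)$, so it is invertible.
\end{proof}

\end{document}
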